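\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Haus}{\mathcal H}
\newcommand{\Leb}{\mathcal L}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the jump inequality\\ for Besov and $BV^q$ functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the inequality of Hashash and Poliakovsky
\[
C_N\int_{\J_u}|u^+-u^-|^q\,d\Haus^{N-1}\leq\liminf_{\e\to0^+}
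\int_\Omega\int_{\Omega\cap B_\e(x)}\frac{1}{\e^N}\frac{|u(x)-u(y)|^q}{|x-y|}\,dy\,dx,
\]
with the optimal constant $C_N$. The proof applies to every open set $\Omega\subset\R^N$, every $u\in L^1_{loc}(\Omega,\R^d)$ and every $q>0$, and it includes generalized jump points. It makes no use of the rectifiability of the jump set, the co-area formula or the differentiation of measures. Its tools are the definition of Hausdorff measure, Tonelli's theorem and Fatou's lemma.
\end{abstract}

\tableofcontents

\section{Introduction}
In what follows $N,d\geq1$ are integers, $\Omega\subset\R^N$ is open, $B_r(x)$ is an open ball and $B_r:=B_r(0)$. The mean value of $u$ over a ball $B$ is written $u_B$.

Bourgain, Brezis and Mironescu \cite{BBM} showed that the $L^q$ norm of the gradient of a Sobolev function is a limit of double integrals of difference quotients, and D\'avila \cite{Davila} obtained the corresponding formula for the total variation of a $BV$ function. Poliakovsky \cite{P} studied a variant in which only the numerator of the quotient is raised to the power $q$. For $u\in L^1_{loc}(\Omega,\R^d)$ and $q,\e>0$, its energy density is
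\begin{equation}\label{eq:f}
f_\e(x):=\int_{\Omega\cap B_\e(x)}\frac{1}{\e^N}\frac{|u(x)-u(y)|^q}{|x-y|}\,dy,\qquad x\in\Omega.
\end{equation}
We put $f_\e:=0$ outside $\Omega$ and, as in \cite{HP},
\begin{equation}
\underline{B}_{u,q}(\Omega):=\liminf_{\e\to0^+}\int_\Omega f_\e\,dx.
\end{equation}
For $q\geq1$, the space $BV^q(\Omega,\R^d)$ consists of those $u\in L^q(\Omega,\R^d)$ for which $\int_\Omega f_\e\,dx$ stays bounded as $\e\to0^+$. When $\Omega=\R^N$ and $q>1$ it is the Besov space $B^{1/q}_{q,\infty}(\R^N,\R^d)$ \cite[Proposition 1.1]{P}. These energies detect jumps in the following sense.

\begin{definition}[Approximate jump points, Definition 3.67 in \cite{AFP}]\label{def:jump}
The set $\J_u$ consists of the points $x\in\Omega$ for which there are $\nu\in S^{N-1}$ and distinct vectors $u^+(x),u^-(x)\in\R^d$ with
\[
\lim_{\rho\to0^+}\int_{\{y\in B_1\,:\,\pm y\cdot\nu>0\}}|u(x+\rho y)-u^\pm(x)|\,dy=0
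\]
for both choices of the sign.
\end{definition}

\begin{theorem}[Theorem 1.1 in \cite{P}]\label{thm:P}
If $\Omega$ has bounded Lipschitz boundary, $1<q<\infty$, and $u\in BV(\Omega,\R^d)$ is bounded, then
\[
\lim_{\e\to0^+}\int_\Omega f_\e\,dx=C_N\int_{\J_u}|u^+-u^-|^q\,d\Haus^{N-1},\qquad
C_N:=\frac1N\int_{S^{N-1}}|z_1|\,d\Haus^{N-1}(z).
\]
\end{theorem}

The identity also holds on $\R^N$ for $u\in BV\cap B^{1/p}_{p,\infty}$ and $1<q<p$ \cite{HP2}. Hashash and Poliakovsky \cite{HP} showed that it fails for general $BV^q$ functions, but that one inequality survives. This is the main theorem of their paper, and its constant is optimal by Theorem \ref{thm:P}.

\begin{theorem}[Theorem 1.3 in \cite{HP}]\label{thm:main}
For every open $\Omega\subset\R^N$, every $1\leq q<\infty$ and every $u\in BV^q(\Omega,\R^d)$,
\begin{equation}\label{eq:main}
C_N\int_{\J_u}|u^+-u^-|^q\,d\Haus^{N-1}\leq\underline{B}_{u,q}(\Omega).
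\end{equation}
\end{theorem}

Our aim is a simpler proof of this theorem. We obtain it as a special case of Theorem \ref{thm:general} below, which is the general version \cite[Theorem 3.4]{HP} with the range of exponents enlarged to $q>0$.

The proof in \cite{HP}, the only earlier one known to us, is geometric. It starts from Del Nin's theorem \cite{DelNin} that the jump set is countably rectifiable, and covers almost all of that set by $C^1$ hypersurfaces. Neighbourhoods of the hypersurfaces are parametrized by the inverse function theorem and sliced by the co-area formula. The admissible directions of slicing are assembled by Besicovitch's covering theorem. Finally, the local estimates are combined by differentiation with respect to a weak* limit of the measures $f_\e\Leb^N$.

None of these steps is needed here. The argument has two parts.
\begin{enumerate}
\item If $u$ has a jump of size $|h|$ at $x$ and $R$ is large, then for small $\e$ the ball of radius $r=R\e$ around $x$ carries an energy of at least about $C_N|h|^q\alpha(N-1)r^{N-1}$. Here $\alpha(N-1)$ is the volume of the unit ball of $\R^{N-1}$. This is Proposition \ref{prop:blowup}.
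\item We integrate that bound in $x$ with respect to $\Haus^{N-1}$ and exchange the order of integration. Nothing is lost if each ball of radius $r$ meets the set of centres in measure at most about $\alpha(N-1)r^{N-1}$. Every Borel set of finite measure, rectifiable or not, has this property once a small part is discarded. This is Lemma \ref{lem:discard}, and it leads to Theorem \ref{thm:density}.
\end{enumerate}

\begin{remark}[Origin of the ideas]
The closest earlier argument is in \cite[Section 3.1]{HP}. There a blow-up at jump points is combined with a density theorem for sequences of measures, which gives \eqref{eq:main} with a smaller constant \cite[Corollary 3.1]{HP}. We follow that plan. Their density theorem lets the radius depend on the point, and it loses a factor $5^{N-1}$ through Vitali's covering theorem. Their blow-up, made on balls of radius comparable to $\e$, loses a further factor. We remove the first loss by using one radius for all points, and the second by letting $R\to\infty$.

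Lemma \ref{lem:discard} is a fixed-radius form of the classical upper density bound for sets of finite Hausdorff measure; see \cite[Chapter 2]{Falconer} and \cite[Section 2.3]{EH}. Theorem \ref{thm:density} is a relative of Federer's theorem on weighted coverings \cite[2.10.24]{F}, for which see also \cite{EH}. We prove both statements directly, and no result cited in this introduction is used in the proofs.
\end{remark}

\section{Blow-ups at generalized jump points}
For $h\in\R^d$ and $\nu\in S^{N-1}$ let $w_{h,\nu}(y):=h$ if $y\cdot\nu>0$, and $w_{h,\nu}(y):=0$ otherwise. The next definition is that of \cite{HP}, rescaled to the unit ball.

\begin{definition}[Generalized jump points, Definition 2.4 in \cite{HP}]\label{def:genjump}
Given $u\in L^1_{loc}(\Omega,\R^d)$, the set $\J'_u$ consists of the points $x\in\Omega$ for which there are $h\in\R^d\setminus\{0\}$, $\nu\in S^{N-1}$ and constants $c_\rho\in\R^d$ with
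\begin{equation}\label{eq:genjump}
u(x+\rho\,\cdot)-c_\rho\longrightarrow w_{h,\nu}\quad\text{in }L^1(B_1,\R^d)\quad\text{as }\rho\to0^+.
\end{equation}
At such a point we write $|u^{j'}(x)|:=|h|$.
\end{definition}

Taking $c_\rho=u^-(x)$ shows that $\J_u\subset\J'_u$ and that $|u^{j'}|=|u^+-u^-|$ on $\J_u$. The routine check that $|u^{j'}|$ is well defined, and that it is Borel, as are the two sets, is made in the Appendix.

Throughout, $\alpha(s):=\pi^{s/2}/\Gamma(1+s/2)$, so that $\alpha(0)=1$ and $\alpha(k)$ is the volume of the unit ball of $\R^k$.

\begin{proposition}[Energy near a jump point]\label{prop:blowup}
Let $u\in L^1_{loc}(\Omega,\R^d)$, $q>0$ and $R>1$. For every $x\in\J'_u$,
\begin{equation}\label{eq:blowup}
\liminf_{\e\to0^+}\frac{1}{\e^{N-1}}\int_{B_{R\e}(x)}f_\e\,dy\geq\alpha(N-1)(R-1)^{N-1}C_N|u^{j'}(x)|^q.
\end{equation}
\end{proposition}

\begin{proof}
Take $h,\nu,c_\rho$ as in \eqref{eq:genjump}, and put $w:=w_{h,\nu}$ and $v_\e(y):=u(x+\e y)-c_{(R+1)\e}$. Since $w$ is invariant under dilations, $v_\e\to w$ in $L^1(B_{R+1},\R^d)$. As soon as $B_{(R+1)\e}(x)\subset\Omega$, a change of variables gives
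\[
\frac{1}{\e^{N-1}}\int_{B_{R\e}(x)}f_\e\,dy=\int_{B_1}\int_{B_R}\frac{|v_\e(y+z)-v_\e(y)|^q}{|z|}\,dy\,dz.
\]
Choose a sequence of values of $\e$ that realizes the lower limit in \eqref{eq:blowup} and along which $v_\e\to w$ a.e.\ in $B_{R+1}$. By Fatou's lemma, that lower limit is at least
\begin{equation}\label{eq:step}
\int_{B_1}\int_{B_R}\frac{|w(y+z)-w(y)|^q}{|z|}\,dy\,dz.
\end{equation}
For fixed $z\in B_1$, the cylinder
\[
\big\{y'-\tau\nu:\ y'\cdot\nu=0,\ |y'|<R-1,\ \tau\text{ strictly between $0$ and }z\cdot\nu\big\}
\]
lies in $B_R$ and has volume $\alpha(N-1)(R-1)^{N-1}|z\cdot\nu|$. For $y$ in this cylinder, $y\cdot\nu$ and $(y+z)\cdot\nu$ have opposite signs, so $|w(y+z)-w(y)|=|h|$. Hence \eqref{eq:step} is at least
\[
\alpha(N-1)(R-1)^{N-1}|h|^q\int_{B_1}\frac{|z\cdot\nu|}{|z|}\,dz.
\]
The last integral equals $C_N$, by polar coordinates and rotation invariance.
\end{proof}

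\section{Densities and jumps of $BV^q$-functions}
We first prove a density theorem that involves no function $u$ (Theorem \ref{thm:density}), and then combine it with Proposition \ref{prop:blowup} (Theorem \ref{thm:general}).

\subsection{Densities along a sequence of radii}
For $s\geq0$, $\delta>0$ and $A\subset\R^N$, recall that $\Haus^s_\delta(A)$ is the infimum of $\sum_j\alpha(s)(\diam C_j/2)^s$ over all finite or countable covers of $A$ by nonempty sets $C_j$ of diameter at most $\delta$, with the convention $0^0=1$. The set function $\Haus^s_\delta$ is subadditive, and it increases to the Borel measure $\Haus^s$ as $\delta\to0^+$. A ball of radius $r$ contributes $\alpha(s)r^s$ to the sum.

\begin{lemma}[Discarding the crowded balls]\label{lem:discard}
Let $A\subset\R^N$ be a Borel set with $\Haus^s(A)<\infty$, and let $t>1$. There are Borel sets $E_r\subset A$, $r>0$, such that $\Haus^s(E_r)\to0$ as $r\to0^+$ and
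\begin{equation}\label{eq:discard}
\Haus^s\big((A\setminus E_r)\cap B_r(y)\big)\leq t\,\alpha(s)r^s\qquad\text{for all }y\in\R^N.
\end{equation}
\end{lemma}

\begin{proof}
Fix $r>0$. Let $m\geq0$ be the largest integer for which some union $U$ of $m$ balls of radius $r$ satisfies
\[
\Haus^s(A\cap U)\geq m\,t\,\alpha(s)r^s.
\]
It exists because $m=0$ is admissible and $\Haus^s(A)<\infty$. Put $E_r:=A\cap U$. If \eqref{eq:discard} failed at some $y$, then $U\cup B_r(y)$ would make $m+1$ admissible. So \eqref{eq:discard} holds. Since the $m$ balls cover $E_r$,
\[
\Haus^s_{2r}(A)\leq m\,\alpha(s)r^s+\Haus^s(A\setminus E_r)\leq\Haus^s(A)-\Big(1-\frac1t\Big)\Haus^s(E_r).
\]
As $r\to0^+$ the left-hand side tends to the finite number $\Haus^s(A)$, which forces $\Haus^s(E_r)\to0$.
\end{proof}

\begin{theorem}[Density inequality]\label{thm:density}
Let $s\geq0$, let $r_n\to0^+$, and let $\varphi_n\in L^1(\R^N)$ be nonnegative. Define
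\[
g_n(x):=\frac{1}{\alpha(s)r_n^s}\int_{B_{r_n}(x)}\varphi_n\,dy,\qquad g:=\liminf_{n\to\infty}g_n.
\]
Then
\begin{equation}\label{eq:density}
\int_{\R^N}g\,d\Haus^s\leq\liminf_{n\to\infty}\|\varphi_n\|_{L^1}.
\end{equation}
\end{theorem}

\begin{proof}
Passing to a subsequence can only increase $g$, so we may assume that $\|\varphi_n\|_{L^1}\to L<\infty$, where $L$ is the right-hand side of \eqref{eq:density}. Each $g_n$ is continuous. Therefore $g$ is Borel and the sets
\[
A_k:=\{x\in\R^N:\ g_n(x)\geq1/k\text{ for all }n\geq k\},\qquad k\in\N,
\]
are closed. They increase with $k$, and their union is $\{g>0\}$. We show that each $A_k$ has finite measure, and then apply Lemma \ref{lem:discard} to it.

\medskip\noindent\textbf{Step 1.}
Let $n\geq k$. If $m$ balls of radius $r_n$ with centres in $A_k$ are pairwise disjoint, then $m\,\alpha(s)r_n^s\leq k\|\varphi_n\|_{L^1}$. Choose such a family with $m$ as large as possible. The concentric balls of radius $2r_n$ then cover $A_k$, so
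\[
\Haus^s_{4r_n}(A_k)\leq m\,\alpha(s)(2r_n)^s\leq2^sk\|\varphi_n\|_{L^1}.
\]
Letting $n\to\infty$ gives $\Haus^s(A_k)\leq2^skL<\infty$.

\medskip\noindent\textbf{Step 2.}
Fix $k$ and $t>1$, and let $E_r$ be the sets given by Lemma \ref{lem:discard} for $A=A_k$. Tonelli's theorem applies because $\Haus^s(A_k)<\infty$. Together with \eqref{eq:discard} it gives
\[
\int_{A_k\setminus E_{r_n}}g_n\,d\Haus^s
=\int_{\R^N}\frac{\Haus^s\big((A_k\setminus E_{r_n})\cap B_{r_n}(y)\big)}{\alpha(s)r_n^s}\,\varphi_n(y)\,dy
\leq t\|\varphi_n\|_{L^1}.
\]
Consequently
\[
\int_{A_k}\min\{g_n,k\}\,d\Haus^s\leq t\|\varphi_n\|_{L^1}+k\,\Haus^s(E_{r_n}).
\]
The last term tends to zero as $n\to\infty$, so $\int_{A_k}\min\{g,k\}\,d\Haus^s\leq tL$ by Fatou's lemma. Now let $t\to1^+$, and then let $k\to\infty$ using monotone convergence.
\end{proof}

\subsection{The $q$-jump inequality}
The following statement contains Theorem \ref{thm:main}, because $BV^q\subset L^1_{loc}$ for $q\geq1$, $\J_u\subset\J'_u$, and $|u^{j'}|=|u^+-u^-|$ on $\J_u$.

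\begin{theorem}\label{thm:general}
For every open $\Omega\subset\R^N$, every $0<q<\infty$ and every $u\in L^1_{loc}(\Omega,\R^d)$,
\begin{equation}\label{eq:general}
C_N\int_{\J'_u}|u^{j'}|^q\,d\Haus^{N-1}\leq\underline{B}_{u,q}(\Omega).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\underline{B}_{u,q}(\Omega)<\infty$. Choose $\e_n\to0^+$ such that each $f_{\e_n}$ is integrable and $\|f_{\e_n}\|_{L^1}\to\underline{B}_{u,q}(\Omega)$. Fix $R>1$ and apply Theorem \ref{thm:density} with
\[
s=N-1,\qquad\varphi_n=f_{\e_n},\qquad r_n=R\e_n.
\]
By Proposition \ref{prop:blowup}, $g\geq(1-1/R)^{N-1}C_N|u^{j'}|^q$ at every point of $\J'_u$. Hence
\[
\Big(1-\frac1R\Big)^{N-1}C_N\int_{\J'_u}|u^{j'}|^q\,d\Haus^{N-1}\leq\int_{\R^N}g\,d\Haus^{N-1}\leq\underline{B}_{u,q}(\Omega).
\]
Letting $R\to\infty$ proves \eqref{eq:general}.
\end{proof}

\begin{remark}[A fine property of $BV^q$-functions]
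Theorem \ref{thm:density} also yields \cite[Theorem 1.5]{HP}. Let $q\geq1$ and $\underline{B}_{u,q}(\Omega)<\infty$. For $B=B_{\e/2}(x)\subset\subset\Omega$, any two points of $B$ are less than $\e$ apart, so Jensen's inequality gives
\[
\frac{1}{\e^{N-1}}\int_Bf_\e\,dy\geq\frac{1}{\e^{2N}}\int_B\int_B|u(y)-u(z)|^q\,dz\,dy
\geq\frac{\alpha(N)^2}{4^N}\fint_B|u-u_B|^q\,dy.
\]
Take $s$ and $\varphi_n$ as in the last proof, and $r_n=\e_n/2$. Then
\[
\liminf_{\rho\to0^+}\fint_{B_\rho(x)}|u-u_{B_\rho(x)}|^q\,dy=0
\]
at every $x\in\Omega$ outside the Borel set $\{g>0\}$, and this set is $\sigma$-finite for $\Haus^{N-1}$ by \eqref{eq:density}. The statement for $BV^q_{loc}$ follows by exhausting $\Omega$ with relatively compact open sets.
\end{remark}

\section{Appendix}
\subsection{Measurability of the jump sets}
The next lemma serves only to make the integrals in \eqref{eq:main} and \eqref{eq:general} ordinary Lebesgue integrals. The proof of Theorem \ref{thm:general} bounds the integrand by a Borel function, so it gives the inequality for the upper integral without this lemma.

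\begin{lemma}
For $u\in L^1_{loc}(\Omega,\R^d)$, the sets $\J_u$ and $\J'_u$ are Borel, and $|u^{j'}|$ is a well-defined Borel function on $\J'_u$.
\end{lemma}

\begin{proof}
On the open set of pairs $(x,\rho)$ with $\rho>0$ and $B_\rho(x)\subset\subset\Omega$, the map
\[
(x,\rho)\longmapsto T_\rho(x):=u(x+\rho\,\cdot)-u_{B_\rho(x)}\in L^1(B_1,\R^d)
\]
is continuous. The Cauchy criterion as $\rho\to0^+$ can therefore be tested on rational radii. It follows that the set $D$ where $T(x):=\lim_{\rho\to0^+}T_\rho(x)$ exists is Borel, and that $T$ is a Borel map on $D$.

Subtracting the mean value is a bounded linear operation on $L^1(B_1,\R^d)$ that annihilates constants. Hence \eqref{eq:genjump} holds for some constants $c_\rho$ if and only if $x\in D$ and $T(x)=w_{h,\nu}-h/2$. The set $W$ of all functions $w_{h,\nu}-h/2$ with $h\neq0$ is a continuous image of $(\R^d\setminus\{0\})\times S^{N-1}$, so it is $\sigma$-compact. Thus $\J'_u=T^{-1}(W)$ is Borel, and on this set $|h|=2\fint_{B_1}|T(x)|\,dy$ is a Borel function of $x$. Finally, $\J_u$ is the set of points of $\J'_u$ at which $u_{B_\rho(x)}$ converges in $\R^d$ as $\rho\to0^+$, and this is again a Borel condition.
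\end{proof}

\end{document}
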